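\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\A{\bar{A}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf A Korn Inequality on Boundary Layers \\ and the $L^2$ Neumann Problem \\ for Periodic Systems of Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Geng, Shen and Song on uniform $L^2$ estimates
for the Neumann problem for periodic systems of elasticity in Lipschitz domains.
The main step is a Korn inequality on thin boundary layers, which follows from one divergence
identity for a primitive of the solution. Apart from textbook facts, the only result
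quoted is a theorem of Kenig and Shen on the Dirichlet problem.
\end{abstract}


\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of
Geng, Shen and Song \cite{GSS}, which solves the $L^2$ Neumann problem
for a periodic elastic medium in a Lipschitz domain, with bounds independent of the period.

The operators in question are
\begin{equation}\label{operator}
\cL_\e=-\dv (A^\e\nabla), \qquad A^\e(x)=A(x/\e),\quad \e>0,
\end{equation}
where $A=(a_{ij}^{\alpha\beta})$, $1\le i,j,\alpha,\beta\le d$, and $d\ge2$. Repeated indices are summed.
The hypotheses on $A$ are the elasticity condition
\begin{equation}\label{elasticity}
a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}=a_{\alpha j}^{i\beta},\qquad
\kappa_1|\xi|^2\le A\xi\cdot\xi\le\kappa_2|\xi|^2\quad\text{for symmetric }\xi\in\R^{d\times d},
\end{equation}
with $\kappa_1,\kappa_2>0$, together with periodicity and H\"older continuity of some order $\sigma\in(0,1)$:
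\begin{equation}\label{periodic-Holder}
A(\cdot+z)=A\quad\text{for } z\in\mathbb{Z}^d,\qquad \|A\|_{C^\sigma(\R^d)}\le M.
\end{equation}

The result to be proved is \cite[Theorem 1.1]{GSS}.

\begin{theorem}\label{main}
Let $A$ satisfy (\ref{elasticity})--(\ref{periodic-Holder}), let $\Omega\subset\R^d$ be a bounded
Lipschitz domain, and let $g\in L^2_{\cR}(\partial\Omega)$. For every $\e>0$ the problem
\begin{equation}\label{NP}
\cL_\e u_\e=0\ \text{ in }\Omega,\qquad
\frac{\partial u_\e}{\partial\nu_\e}=g\ \text{ n.t. on }\partial\Omega,\qquad
(\nabla u_\e)^*\in L^2(\partial\Omega)
\end{equation}
has a weak solution, and any two solutions differ by a rigid displacement.
If that displacement is chosen so that the matrix $\int_\Omega\nabla u_\e$ is symmetric, then
\begin{equation}\label{N-estimate}
\|(\nabla u_\e)^*\|_{L^2(\partial\Omega)}\le C\|g\|_{L^2(\partial\Omega)}.
\end{equation}
The constant $C$ is determined by $d,\kappa_1,\kappa_2,\sigma,M$ and the Lipschitz character of $\Omega$.
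\end{theorem}

Here $\cR$ is the space of rigid displacements, that is, affine maps with skew-symmetric gradient,
and $L^2_\cR(\partial\Omega)$ is its orthogonal complement in $L^2(\partial\Omega;\R^d)$.
Some choice of rigid displacement is clearly necessary for (\ref{N-estimate}).
With $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and a fixed large aperture $C_0$, the value $(w)^*(z)$ is the supremum of $|w|$
over $\{x\in\Omega:|x-z|<C_0\delta(x)\}$. Nontangential (n.t.) limits at $z$ are taken within this region.
The boundary condition means that $n(z)\cdot A^\e\nabla u_\e$ has n.t. limit $g(z)$ for a.e. $z\in\partial\Omega$,
where $n$ is the outer unit normal.

For the Lam\'e system, Theorem \ref{main} is due to Dahlberg, Kenig and Verchota \cite{DKV88};
see Verchota \cite{V} for other constant coefficients.
Kenig and Shen \cite{KS} solved the $L^2$ boundary value problems for symmetric periodic systems
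that satisfy the Legendre condition
\begin{equation}\label{Legendre}
\mu|\xi|^2\le A\xi\cdot\xi\le\mu^{-1}|\xi|^2\quad\text{for \emph{all} matrices }\xi.
\end{equation}
Their results for Dirichlet data carry over to elasticity after a null Lagrangian is added to $A$.
Their result for Neumann data does not, because this addition changes the conormal derivative.
The lectures \cite{Shen-lectures} give further background.

The difficulty is that under (\ref{elasticity}) the Rellich identity controls only the strain
$e(u)=\frac12(\nabla u+(\nabla u)^T)$ on $\partial\Omega$.
In \cite{GSS} the full gradient is recovered by a boundary Korn inequality.
Its proof combines the harmonic case from \cite{DKV88}, Dahlberg's bilinear estimate, a factorization of the
coefficients, and square function and maximal function estimates for an auxiliary system.
Theorem \ref{main} is then reached through layer potentials, a continuity argument,
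a three-step approximation of the coefficients, and a large-scale estimate of Shen \cite{Shen}.

We work instead with the variational solution and with the single quantity
\begin{equation}\label{Phi}
\Phi(u,r)=\frac1r\int_{\Omega_r}|\nabla u|^2,\qquad \Omega_r=\{x\in\Omega:\delta(x)<r\}.
\end{equation}
A bound for $\Phi(u_\e,r)$ as $r\to0$ puts the trace of $u_\e$ in $W^{1,2}(\partial\Omega)$.
The theorem of \cite{KS} for such Dirichlet data, which is also an input to \cite{GSS},
then gives (\ref{N-estimate}); see Section 2. The bound for $\Phi$ is obtained by energy methods, in three steps.

Step 1. Suppose that $\Omega$ lies locally above a Lipschitz graph.
Given a solution $v$, choose $U$ with $\partial_dU=v$. If $A$ is constant, the stress $T=Ae(v)$ satisfies
\begin{equation}\label{idea}
\tfrac12\,\partial_d\big(A\,\partial_ke(U)\cdot\partial_ke(U)\big)
=\partial_k\big(T\cdot\partial_ke(U)-T_k^\alpha\Delta U^\alpha\big).
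\end{equation}
The quadratic form on the left dominates $|\nabla^2U|^2\ge|\nabla v|^2$ \emph{pointwise},
while the vector field on the right is bounded by $C|e(v)||\nabla^2U|$.
Integration gives a Korn inequality on boundary layers, uniform in their width.
This is done in Section 3, for coefficients whose gradient is $O(\delta^{\sigma-1})$.

Step 2. Testing the equation with a vertical difference of $v$ bounds the strain in a layer in terms of $g$.
With Step 1 and an energy comparison for H\"older coefficients, this gives
$\Phi(u_\e,r)\le C\|g\|^2_{L^2(\partial\Omega)}+C\Phi(u_\e,\e)$ for $r\le\e\le\operatorname{diam}\Omega$. See Section 4.

Step 3. A two-scale expansion bounds $\Phi(u_\e,\e)$; see Section 5.
The estimate it needs for the homogenized problem is already contained in Step 2.

We have not found (\ref{idea}) in the literature. It was suggested by the fact, central to \cite{GSS}
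and motivated there by \cite{DKV88,V}, that the strain itself solves a symmetric elliptic system.
Primitives of solutions were combined with Rellich identities in \cite{DKV86,PV} to treat higher order Dirichlet problems.
The use of differences in Step 2 is Nirenberg's method, as adapted to Lipschitz domains by Savar\'e \cite{Savare};
a periodic version appears in \cite{KS}. Smoothing the coefficients away from the boundary is also an idea from \cite{KS}.
Step 3 is Shen's argument \cite{Shen}, which becomes shorter for H\"older coefficients and is given in full.

Below, $C$ and $c$ are positive constants with the dependence stated in Theorem \ref{main}.
They may also depend on the constant $K$ when it occurs in a hypothesis.
We abbreviate $\|g\|_{L^2(\partial\Omega)}$ to $\|g\|_2$.


\section{Preliminaries}

A dilation only changes $\e$, so we assume from now on that $\operatorname{diam}\Omega=1$.
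For a function $\psi$ on $\R^{d-1}$ with $\psi(0)=0$ and Lipschitz constant at most $L$, put $t(x)=x_d-\psi(x')$ and
$$
D_R=\{|x'|<R,\ \psi(x')<x_d<(L+1)R\},\qquad \Gamma_R=\{|x'|<R,\ x_d=\psi(x')\}.
$$
Note that $D_R$ contains $\{|x'|<R,\ 0<t<R\}$.
The Lipschitz character provides constants $L$, $R_0$ and $C_1\ge1$ such that, for $z\in\partial\Omega$ and $R\le R_0$,
\begin{equation}\label{chart}
\Omega\cap B(z,R)\subset D_R\subset\Omega\cap B(z,C_1R),\qquad \Gamma_R\subset\partial\Omega,\qquad
\delta\le t\le C_1\delta\ \text{ in }D_R,
\end{equation}
in suitable orthonormal coordinates centered at $z$.

By an \emph{elasticity tensor} we mean any measurable $\A(x)$ satisfying (\ref{elasticity}).
This class is preserved when $x$ and the unknown are rotated together.
The matrix $\A\nabla v=\A e(v)$ is symmetric, and $\A\nabla v\cdot\nabla v\ge\kappa_1|e(v)|^2$.

Call $u\in H^1(\Omega;\R^d)$ \emph{normalized} if $\int_\Omega\nabla u$ is symmetric.
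The classical second Korn inequality (see \cite{OSY}) gives
\begin{equation}\label{Korn}
\|\nabla u\|_{L^2(\Omega)}\le C\|e(u)\|_{L^2(\Omega)}\quad\text{for normalized }u.
\end{equation}
Let $g\in L^2_\cR(\partial\Omega)$, and let $F\in L^2(\Omega)$ take values in the symmetric matrices.
Then the right side of
\begin{equation}\label{weak}
\int_\Omega\A\nabla u\cdot\nabla\varphi=\int_{\partial\Omega}g\cdot\varphi+\int_\Omega F\cdot\nabla\varphi,
\qquad\varphi\in H^1(\Omega;\R^d),
\end{equation}
vanishes on $\cR$. By the Lax--Milgram theorem, (\ref{weak}) has a normalized solution, unique up to a constant vector, and
\begin{equation}\label{energy}
\|\nabla u\|_{L^2(\Omega)}\le C\|g\|_2+C\|F\|_{L^2(\Omega)}.
\end{equation}
From now on $u_\e$ denotes this solution for $\A=A^\e$ and $F=0$.

We use two more standard facts. The first is the interior $H^2$ estimate: if $\dv(\A\nabla v)=0$
and $|\nabla\A|\le C/\rho$ in $B(x,2\rho)$, then
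\begin{equation}\label{H2}
\rho^2\int_{B(x,\rho)}|\nabla^2v|^2\le C\int_{B(x,2\rho)}|\nabla v|^2.
\end{equation}
The second is the discrete Gronwall inequality: for nonnegative numbers $a_n$ and $b$,
\begin{equation}\label{Gronwall}
a_n\le b+C\sum_{k=0}^{n-1}2^{-k\sigma}a_k\ \text{ for all }n\ge1
\quad\Longrightarrow\quad \sup_na_n\le C'(b+a_0).
\end{equation}
Indeed, the right side $S_n$ of the hypothesis satisfies $S_{n+1}\le(1+C2^{-n\sigma})S_n$.

The one deeper result that we quote is \cite[Theorem 1.2]{KS}.

\begin{theorem}[Kenig--Shen]\label{KS-theorem}
Let $G\subset\R^N$, $N\ge3$, be a bounded Lipschitz domain with connected boundary.
Let $\widetilde A=(\widetilde a_{ij}^{\alpha\beta})$, $1\le i,j\le N$, $1\le\alpha,\beta\le m$, be real, 1-periodic and H\"older continuous,
and satisfy $\widetilde a_{ij}^{\alpha\beta}=\widetilde a_{ji}^{\beta\alpha}$ and (\ref{Legendre}).
For $f\in W^{1,2}(\partial G;\R^m)$ there is a solution of $\dv(\widetilde A(\cdot/\e)\nabla w)=0$ in $G$
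such that $w=f$ n.t. on $\partial G$, $\nabla w$ has n.t. limits a.e., and
$$
\|(\nabla w)^*\|_{L^2(\partial G)}\le C\|\nabla_{\tan}f\|_{L^2(\partial G)}.
$$
Here $C$ depends only on $N$, $m$, $\mu$, the H\"older exponent and norm, and the Lipschitz character of $G$.
\end{theorem}

It reduces Theorem \ref{main} to an estimate of $\Phi$.

\begin{prop}\label{reduction}
Let $u\in H^1(\Omega;\R^d)$ satisfy $\cL_\e u=0$ in $\Omega$, and suppose that
$$
\Lambda:=\|\nabla u\|^2_{L^2(\Omega)}+\liminf_{r\to0}\Phi(u,r)<\infty.
$$
Then $\nabla u$ has n.t. limits a.e. on $\partial\Omega$, and $\|(\nabla u)^*\|_2^2\le C\Lambda$.
\end{prop}

\begin{proof}
As in \cite{DKV88,GSS}, put
$\widetilde a_{ij}^{\alpha\beta}=a_{ij}^{\alpha\beta}+\frac{\kappa_1}2(\delta_{i\alpha}\delta_{j\beta}-\delta_{i\beta}\delta_{j\alpha})$.
The added tensor is constant and skew in $i,j$, so it does not change the equation.
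If $\xi_s$ and $\xi_a$ are the symmetric and skew parts of $\xi$, then
$$
\widetilde A\xi\cdot\xi=A\xi_s\cdot\xi_s+\tfrac{\kappa_1}2\big((\operatorname{tr}\xi)^2-|\xi_s|^2+|\xi_a|^2\big)
\ge\tfrac{\kappa_1}2|\xi|^2.
$$

To include $d=2$ and disconnected boundaries, we add a variable.
The Lipschitz domain $G=\Omega\times(-2,2)\subset\R^{d+1}$ has connected boundary, and its Lipschitz character is controlled by that of $\Omega$.
The function $w(x,y)=u(x)$ solves $\dv_x(\widetilde A(x/\e)\nabla_xw)+\partial_y^2w=0$ in $G$,
a system to which Theorem \ref{KS-theorem} applies. On the boundary layer $G_r$ of $G$,
$$
\frac1r\int_{G_r}|\nabla w|^2\le4\Phi(u,r)+2\|\nabla u\|_{L^2(\Omega)}^2.
$$
Let $f$ be the trace of $w$. In a chart of $\partial G$, the averages $f_r(X')=\frac1r\int_0^rw(X',\psi(X')+t)\,dt$
converge to $f$ in $L^2$, and $\int|\nabla f_r|^2\le\frac Cr\int_{G_r}|\nabla w|^2$.
By weak compactness, $f\in W^{1,2}(\partial G)$ and $\|\nabla_{\tan}f\|^2_{L^2(\partial G)}\le C\Lambda$.

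The solution that Theorem \ref{KS-theorem} provides for this $f$ lies in $H^1(G)$ and has trace $f$,
because the maximal function of its gradient is in $L^2$. By uniqueness in $H^1(G)$ it equals $w$.
For $|y|<1$ we have $\operatorname{dist}((x,y),\partial G)=\delta(x)$.
Taking the aperture in $G$ to be at least $C_0$, we get $(\nabla u)^*(z)\le(\nabla w)^*(z,y)$,
and $\nabla u$ has a n.t. limit at $z$ whenever $\nabla w$ has one at $(z,y)$.
Fubini's theorem on $\partial\Omega\times(-1,1)$ gives both assertions.
\end{proof}


\section{Korn inequality on boundary layers}

In this section $\A$ is a locally Lipschitz elasticity tensor on $D_4$, and $v\in H^1(D_4;\R^d)$. We assume that
\begin{equation}\label{local-setting}
|\nabla\A|\le Kt^{\sigma-1}\quad\text{ and }\quad\dv(\A\nabla v)=0\qquad\text{in }D_4.
\end{equation}
No boundary condition is imposed. Fix $0<r\le1$, let $\eta(\tau)=\min\{1,(2-\tau)_+\}$, and set
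$$
\theta=\eta(|x'|)\,\eta(t),\qquad \omega=\max\{t,r\}^{\sigma-1},\qquad E=\int_{D_4}\omega|\nabla v|^2.
$$
The weight $\omega$ is bounded and $\omega\ge c$ in $D_4$. Sets such as $\{t<r\}$ are understood as subsets of $D_4$.
Our aim is the following inequality.

\begin{theorem}\label{layer-Korn}
Under the assumptions (\ref{local-setting}),
$$
\int_{\{t<r\}}\theta|\nabla v|^2\le C\int_{\{t<r\}}\theta|e(v)|^2+CrE.
$$
\end{theorem}

Let $H=3(L+1)$ be the height of the top of $D_3$, and define
$$
U(x)=\int_H^{x_d}v(x',y)\,dy,\qquad x\in D_3.
$$
Since $v\in H^2_{\rm loc}(D_4)$, we have $U\in H^2_{\rm loc}(D_3)$. Also $\partial_dU=v$.
Write $W_k=\partial_ke(U)$ and $Q=\A W_k\cdot W_k$. The classical formula
$$
\partial_j\partial_kU^i=\partial_je_{ik}(U)+\partial_ke_{ij}(U)-\partial_ie_{jk}(U)
$$
shows that, pointwise,
\begin{equation}\label{pointwise}
|\nabla v|^2\le|\nabla^2U|^2\le CQ.
\end{equation}

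\begin{lemma}\label{identity}
In the sense of distributions in $D_3$ we have $\partial_dQ=\dv J+P$, where
$$
|J|\le C|e(v)||\nabla^2U|\quad\text{ and }\quad|P|\le C|\nabla\A||\nabla^2U|^2.
$$
\end{lemma}

\begin{proof}
The stress $T=\A e(v)\in H^1_{\rm loc}$ is symmetric, and $\partial_iT_i^\alpha=0$.
Since $\partial_dW_k=\partial_ke(v)$, the product rule gives
$$
\partial_dQ=2W_k\cdot\partial_kT+P,\qquad P=(\partial_d\A)W_k\cdot W_k-2W_k\cdot(\partial_k\A)e(v).
$$
By the symmetry of $T$, $W_k\cdot\partial_kT=\partial_k\partial_iU^\alpha\,\partial_kT_i^\alpha$. Moreover,
$$
\partial_k\partial_iU^\alpha\,\partial_kT_i^\alpha
=\partial_k\big(T_i^\alpha\,\partial_k\partial_iU^\alpha\big)-\partial_i\big(T_i^\alpha\,\Delta U^\alpha\big).
$$
Indeed, this holds with any smooth field in place of $U$, because the third derivatives cancel and $\partial_iT_i^\alpha=0$.
It extends to $U$ by approximation in $H^2_{\rm loc}$, with $T$ fixed.
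So we may take $J_k=2(T\cdot W_k-T_k^\alpha\Delta U^\alpha)$.
\end{proof}

The next lemma controls the error terms.

\begin{lemma}\label{Hardy}
We have $\int_{D_3}\omega|\nabla^2U|^2\le CE$.
\end{lemma}

\begin{proof}
Since $\nabla\partial_dU=\nabla v$, we need only consider $h=\partial_i\partial_jU$ with $i,j<d$.
On almost every vertical segment of $D_3$, $h$ is a function of $t\in(0,\ell]$ with $h(\ell)=0$ and $h'=\partial_i\partial_jv$.
As $t^{1-\sigma}\omega(t)$ is nondecreasing, $m(t)=\int_0^t\omega$ satisfies $m(t)\le t\omega(t)/\sigma$.
For $0<\tau<\ell$, integration by parts gives
$$
\int_\tau^\ell\omega|h|^2=-m(\tau)|h(\tau)|^2-2\int_\tau^\ell m\,h\cdot h'\le\frac2\sigma\int_\tau^\ell t\omega|h||h'|.
$$
Apply the Cauchy--Schwarz inequality, let $\tau\to0$, and integrate in $x'$. The result is Hardy's inequality
$$
\int_{D_3}\omega|h|^2\le\frac4{\sigma^2}\int_{D_3}t^2\omega|\nabla^2v|^2.
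$$
Now cover $D_3$ by Whitney balls $B(x,ct(x))$ whose doubles lie in $D_4$ and have bounded overlap.
On each double, $t$ and $\omega$ are comparable to constants and $|\nabla\A|\le C/t$.
By (\ref{H2}) the last integral is at most $CE$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{layer-Korn}]
Let $\zeta=\theta\min\{t/r,1\}$. Then
$$
\big|\nabla\zeta-r^{-1}\theta\,1_{\{t<r\}}\nabla t\big|\le C,\qquad \partial_dt=1,\qquad\zeta|\nabla\A|\le K\omega.
$$
By Lemma \ref{Hardy}, the integrals of $Q$, $|J|$ and $\zeta|P|$ over $D_3$ are at most $CE$.
Test the identity of Lemma \ref{identity} with the Lipschitz function $(\zeta-\tau)_+$, which has compact support in $D_3$, and let $\tau\to0^+$.
We obtain $\int Q\,\partial_d\zeta=\int J\cdot\nabla\zeta-\int\zeta P$, and therefore
$$
\frac1r\int_{\{t<r\}}\theta Q\le\frac Cr\int_{\{t<r\}}\theta|e(v)||\nabla^2U|+CE.
$$
The theorem follows from (\ref{pointwise}) and Young's inequality.
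\end{proof}


\section{Rellich estimates below the scale $\e$}

This section does not use periodicity. Its goal is the following estimate.

\begin{theorem}\label{small}
Let $s=\min\{\e,1\}$. For $0<r\le s$,
$$
\Phi(u_\e,r)\le C\|g\|_2^2+C\Phi(u_\e,s).
$$
\end{theorem}

We first add a Neumann condition to the setting of Section 3.

\begin{lemma}\label{local-Rellich}
Assume (\ref{local-setting}). Let $g\in L^2(\Gamma_4;\R^d)$, and suppose that
$\int_{D_4}\A\nabla v\cdot\nabla\varphi=\int_{\Gamma_4}g\cdot\varphi$ for all $\varphi\in H^1(D_4;\R^d)$ vanishing outside $D_2$.
Then, for $0<r\le1$,
$$
\frac1r\int_{D_1\cap\{t<r\}}|\nabla v|^2\le C\int_{\Gamma_4}|g|^2+C\int_{D_4}\max\{t,r\}^{\sigma-1}|\nabla v|^2.
$$
\end{lemma}

\begin{proof}
Let $X=\int_{\{t<r\}}\theta|\nabla v|^2$ and $v_r(x)=v(x',x_d+r)$. Take $\varphi=\theta(v-v_r)$.
Since $\A\xi\cdot\xi-\A\xi'\cdot\xi'\le2\A\xi\cdot(\xi-\xi')$ for all matrices $\xi,\xi'$, we get
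\begin{equation}\label{difference}
\int_{D_4}\theta\big(\A\nabla v\cdot\nabla v-\A\nabla v_r\cdot\nabla v_r\big)
\le2\int_{\Gamma_2}\theta|g||v-v_r|+C\int_{D_2}|\nabla v||v-v_r|.
\end{equation}
We have $|v-v_r|^2\le r\int_0^r|\partial_dv(x',x_d+\tau)|^2\,d\tau$, and $\theta$ does not depend on $x_d$ where $t<r$.
So the right side of (\ref{difference}) is at most $C(rX)^{1/2}\|g\|_{L^2(\Gamma_4)}+CrE$.
After a translation, the left side equals
$$
\int_{\{t<r\}}\theta\A\nabla v\cdot\nabla v
+\int_{\{t>r\}}\big[(\theta\A)(x)-(\theta\A)(x',x_d-r)\big]\nabla v\cdot\nabla v.
$$
The norm of the bracket is at most $Cr+C(t^\sigma-(t-r)^\sigma)\le Cr\omega$. Hence
$$
\int_{\{t<r\}}\theta|e(v)|^2\le C(rX)^{1/2}\|g\|_{L^2(\Gamma_4)}+CrE.
$$
By Theorem \ref{layer-Korn} the same bound holds for $X$.
Thus $X\le Cr\|g\|^2_{L^2(\Gamma_4)}+CrE$.
\end{proof}

Given $s>0$ and $n\ge1$, put $r_k=2^{-k}s$ and divide $\Omega_s$ into the sets
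\begin{equation}\label{layers}
\Sigma_k=\Omega_{r_k}\setminus\Omega_{r_{k+1}}\quad(0\le k\le n-2),\qquad\Sigma_{n-1}=\Omega_{r_{n-1}}.
\end{equation}
Since $\Phi(v,r)\le2\Phi(v,r_k)$ for $r_{k+1}\le r\le r_k$, it is enough to prove
Theorem \ref{small} and the next lemma for $r=r_n$.

\begin{lemma}\label{global-Rellich}
Let $0<s\le1$, and let $\A$ be a locally Lipschitz elasticity tensor with $|\nabla\A|\le Ks^{-\sigma}\delta^{\sigma-1}$ in $\Omega_s$.
Suppose that $v\in H^1(\Omega;\R^d)$ and $g\in L^2(\partial\Omega;\R^d)$ satisfy
$\int_\Omega\A\nabla v\cdot\nabla\varphi=\int_{\partial\Omega}g\cdot\varphi$
for all $\varphi\in H^1(\Omega;\R^d)$ vanishing outside $\Omega_s$. Then
$$
\Phi(v,r)\le C\|g\|_2^2+C\Phi(v,s)\qquad\text{for }0<r\le s.
$$
\end{lemma}

\begin{proof}
We claim that for $0<r\le s$,
\begin{equation}\label{weighted}
\Phi(v,r)\le C\|g\|_2^2+C\int_{\Omega_s}s^{-\sigma}\max\{\delta,r\}^{\sigma-1}|\nabla v|^2.
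\end{equation}
Let $R=cs$, where $c$ is so small that $4R\le R_0$ and $4C_1R<s$.
If $r>R/(2C_1)$, the claim is trivial, because the weight is at least $1/s$.
Otherwise, let $z\in\partial\Omega$ and use the chart (\ref{chart}).
There $D_{4R}\subset\Omega_s$ and $|\nabla\A|\le CR^{-\sigma}t^{\sigma-1}$.
Lemma \ref{local-Rellich}, dilated by the factor $R$ and applied to the layer $\{t<C_1r\}$, gives
$$
\frac1r\int_{\Omega_r\cap B(z,R)}|\nabla v|^2
\le C\int_{\Gamma_{4R}}|g|^2+CR^{-\sigma}\int_{D_{4R}}\max\{\delta,r\}^{\sigma-1}|\nabla v|^2.
$$
Summing over a maximal $(R/2)$-separated set of points $z$ proves (\ref{weighted}).

For $r=r_n$, the weight in (\ref{weighted}) is at most $2\cdot2^{-k\sigma}/r_k$ on $\Sigma_k$. Hence
$$
\Phi(v,r_n)\le C\|g\|_2^2+C\sum_{k=0}^{n-1}2^{-k\sigma}\Phi(v,r_k),
$$
and (\ref{Gronwall}) completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{small}]
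Fix $\rho\in C_0^\infty(B(0,1))$ with $\rho\ge0$ and $\int\rho=1$, and let
$$
\A(x)=\int A^\e(x-\delta(x)y)\,\rho(y)\,dy.
$$
This is an elasticity tensor. Since $|A^\e(x)-A^\e(y)|\le Ms^{-\sigma}|x-y|^\sigma$ and $|\nabla\delta|\le1$,
the usual estimates for mollifiers give
\begin{equation}\label{mollified}
|\A-A^\e|\le Cs^{-\sigma}\delta^\sigma,\qquad|\nabla\A|\le Cs^{-\sigma}\delta^{\sigma-1}.
\end{equation}
In particular, $\A$ satisfies the hypothesis of Lemma \ref{global-Rellich} at the scale $s$ and at all smaller scales, with the same $K$.

The function $u_\e$ solves (\ref{weak}) with the tensor $\A$ and the data $g$ and $F=(\A-A^\e)\nabla u_\e$.
Note that $F$ is symmetric. Fix $n\ge1$ and write $a_k=\Phi(u_\e,r_k)^{1/2}$.
For $0\le k<n$, let $w_k$ be a normalized solution of (\ref{weak}) with the tensor $\A$ and the data $0$ and $F1_{\Sigma_k}$.
By (\ref{energy}) and (\ref{mollified}),
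\begin{equation}\label{wk}
\|\nabla w_k\|_{L^2(\Omega)}\le C2^{-k\sigma}r_k^{1/2}a_k.
\end{equation}
If $k\le n-2$, then $F1_{\Sigma_k}$ vanishes in $\Omega_{r_{k+1}}$, and Lemma \ref{global-Rellich} at the scale $r_{k+1}$ gives
$\Phi(w_k,r_n)\le C\Phi(w_k,r_{k+1})$. For $k=n-1$ this inequality is trivial. So (\ref{wk}) yields
$$
\Phi(w_k,r_n)^{1/2}\le C2^{-k\sigma}a_k.
$$
The remainder $v=u_\e-\sum_{k<n}w_k$ satisfies the hypothesis of Lemma \ref{global-Rellich} at the scale $s$, with data $g$.
Using (\ref{wk}) again,
$$
\Phi(v,r_n)^{1/2}\le C\|g\|_2+C\Phi(v,s)^{1/2}\le C\|g\|_2+C\sum_{k=0}^{n-1}2^{-k\sigma}a_k.
$$
Adding these estimates gives $a_n\le C\|g\|_2+C\sum_{k<n}2^{-k\sigma}a_k$, and we conclude by (\ref{Gronwall}).
\end{proof}


\section{Rellich estimate at the scale $\e$}

Periodicity now enters, through the method of \cite{Shen}.

\begin{theorem}\label{large}
If $0<\e<1$, then $\Phi(u_\e,\e)\le C\|g\|_2^2$.
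\end{theorem}

We recall the standard objects of periodic homogenization (see \cite{OSY} or \cite[Section 2]{Shen}).
The correctors $\chi=(\chi_j^{\alpha\beta})$ are the 1-periodic, mean-zero solutions of
$\partial_i(a_{ij}^{\alpha\beta}+a_{ik}^{\alpha\gamma}\partial_k\chi_j^{\gamma\beta})=0$.
The mean $\widehat A$ of $A+A\nabla\chi$ is a constant elasticity tensor.
The field $b=A+A\nabla\chi-\widehat A$ has mean zero and $\partial_ib_{ij}^{\alpha\beta}=0$.
If $h$ is a periodic solution of $\Delta h=b$, then
$\phi_{kij}^{\alpha\beta}=\partial_kh_{ij}^{\alpha\beta}-\partial_ih_{kj}^{\alpha\beta}$
is skew in $k,i$ and satisfies $\partial_k\phi_{kij}^{\alpha\beta}=b_{ij}^{\alpha\beta}$.
Schauder estimates give $|\chi|+|\nabla\chi|+|\phi|+|\nabla\phi|\le C$.
A superscript $\e$ indicates evaluation at $x/\e$.

\begin{proof}[\bf Proof of Theorem \ref{large}]
Let $u_0$ be a normalized solution of (\ref{weak}) with the tensor $\widehat A$ and the data $g$ and $F=0$.
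By (\ref{energy}) and Lemma \ref{global-Rellich} with $s=1$,
\begin{equation}\label{u0}
\Phi(u_0,r)\le C\|g\|_2^2\qquad\text{for all }r>0.
\end{equation}
Applying (\ref{H2}) on the sets $\{2^k\e\le\delta<2^{k+1}\e\}$, we deduce that
$$
\int_{\Omega\setminus\Omega_\e}|\nabla^2u_0|^2\le C\sum_{k\ge0}(2^k\e)^{-1}\Phi(u_0,2^{k+2}\e)\le C\e^{-1}\|g\|_2^2.
$$
The Lipschitz field $V=(1-\eta(\delta/\e))\nabla u_0$ vanishes in $\Omega_\e$ and equals $\nabla u_0$ outside $\Omega_{2\e}$. Therefore
\begin{equation}\label{V}
\|\nabla u_0-V\|_{L^2(\Omega)}+\e\|\nabla V\|_{L^2(\Omega)}\le C\e^{1/2}\|g\|_2.
\end{equation}

Let $w=u_\e-u_0-\e\chi^\e V$, where $(\chi V)^\alpha=\chi_j^{\alpha\beta}V_j^\beta$.
It is normalized, because $V$ has compact support.
Since $u_\e$ and $u_0$ have the same Neumann data, every $\varphi\in H^1(\Omega;\R^d)$ satisfies
$$
\int_\Omega A^\e\nabla w\cdot\nabla\varphi
=\int_\Omega\big[(\widehat A-A^\e)(\nabla u_0-V)-\e A^\e\chi^\e\nabla V-b^\e V\big]\cdot\nabla\varphi.
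$$
The skew symmetry of $\phi$ and the compact support of $V$ imply that
$\int_\Omega\partial_k\big((\phi_{kij}^{\alpha\beta})^\e V_j^\beta\big)\partial_i\varphi^\alpha=0$. Consequently,
$$
\int_\Omega b^\e V\cdot\nabla\varphi=-\e\int_\Omega(\phi_{kij}^{\alpha\beta})^\e\,\partial_kV_j^\beta\,\partial_i\varphi^\alpha.
$$
Taking $\varphi=w$ and using (\ref{Korn}) and (\ref{V}), we find that $\|\nabla w\|_{L^2(\Omega)}\le C\e^{1/2}\|g\|_2$.
In $\Omega_\e$ we have $u_\e=u_0+w$, so the theorem follows from (\ref{u0}).
\end{proof}


\section{Proof of Theorem \ref{main}}

The nontangential and variational forms of the boundary condition are linked by Green's formula.

\begin{lemma}\label{Green}
Suppose that $\cL_\e u=0$ in $\Omega$, $(\nabla u)^*\in L^2(\partial\Omega)$, and $\partial u/\partial\nu_\e=f$ n.t. on $\partial\Omega$.
Then $u\in H^1(\Omega;\R^d)$ and
$$
\int_\Omega A^\e\nabla u\cdot\nabla\varphi=\int_{\partial\Omega}f\cdot\varphi\qquad\text{for all }\varphi\in H^1(\Omega;\R^d).
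$$
\end{lemma}

\begin{proof}
In a chart, $|\nabla u(x)|\le(\nabla u)^*(x',\psi(x'))$. Hence $u\in H^1(\Omega;\R^d)$ and $f\in L^2(\partial\Omega;\R^d)$.
By density and a partition of unity, we may assume that $\varphi$ is smooth and supported in one chart.
Test the equation with $\varphi\min\{t/r,1\}\in H_0^1(\Omega;\R^d)$.
Since $\nabla t=-(1+|\nabla\psi|^2)^{1/2}\,n$, the formula follows by dominated convergence as $r\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $u_\e$ be the normalized variational solution and $s=\min\{\e,1\}$.
We have $\Phi(u_\e,s)\le C\|g\|_2^2$, by Theorem \ref{large} if $\e<1$ and by (\ref{energy}) if $\e\ge1$.
Theorem \ref{small} then gives
$$
\Phi(u_\e,r)\le C\|g\|_2^2\qquad\text{for }0<r\le s.
$$
By Proposition \ref{reduction} and (\ref{energy}), the estimate (\ref{N-estimate}) holds and $\nabla u_\e$ has n.t. limits a.e.
Comparing Lemma \ref{Green} with (\ref{weak}) shows that the n.t. conormal derivative of $u_\e$ is $g$.
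Thus $u_\e$ solves (\ref{NP}).

Finally, let $u$ be the difference of two solutions of (\ref{NP}).
Lemma \ref{Green} with $f=0$ and $\varphi=u$ gives $e(u)=0$, so $u\in\cR$.
\end{proof}


\end{document}
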